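\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\DR}{\textsc{Disk Repacking}}
\newcommand{\MDR}{\textsc{Max Disk Repacking}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Tight Bounds for Repacking Equal Disks into a Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a packing of $n$ unit disks in a rectangle, \DR{} asks whether $k$ more disks fit after at most $h$ of the present ones are moved. Fomin, Golovach, Inamdar, Saurabh, and Zehavi solved this problem in time $(h+k)^{\Oh(h+k)}\cdot|I|^{\Oh(1)}$, where $|I|$ is the input size.

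We give a deterministic algorithm with running time $2^{\Oh(h+k)}\cdot n\log n$. Its exponent is optimal up to a constant factor, in each parameter separately, unless \textsc{Subset Sum} can be solved in time subexponential in the number of items. The reduction behind this bound also answers three questions of Fomin et al. The problem is NP-hard already for $k=1$. Under standard assumptions, it has no polynomial kernel in $h+k$, and the number of added disks cannot be approximated within any factor in polynomial time.
\end{abstract}

\section{Introduction}

How many equal disks fit into a given rectangle is a classical question of discrete geometry, and exact answers are rare~\cite{Szabo}. Fomin, Golovach, Inamdar, Saurabh, and Zehavi~\cite{FGISZ} introduced a version in which the rectangle is already partly occupied, and one wants to make room for more disks while disturbing few of the present ones. All disks below are open and have radius one. A \emph{packing} is a family of pairwise disjoint disks.

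\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\DR\\[3pt]
\emph{Input:} A rectangle $R$, a packing $\cP$ of $n$ disks in $R$, and integers $h,k\ge0$.\\
\emph{Task:} Decide whether $R$ admits a packing $\cP^*$ with $|\cP^*|=n+k$ and $|\cP\setminus\cP^*|\le h$.
\end{minipage}}
\end{center}

In the optimization version, \MDR, the goal is to maximize $k$ for given $\cP$, $R$ and $h$. We write $\opt_h$ for the maximum.

Fomin et al.\ proved that \DR{} is NP-hard for $h=0$, and that it can be solved in time $(h+k)^{\Oh(h+k)}\cdot|I|^{\Oh(1)}$. They asked whether the case $k=1$ is NP-hard, whether there is a polynomial kernel in $h+k$, and whether $\opt_h$ can be approximated in polynomial time.

\subparagraph{Related Work on Packing and Lower Bounds.}
We know of no earlier improvement of the running time in~\cite{FGISZ}. The same authors studied kernelization for a related problem, in which overlapping disks are separated by short moves~\cite{Spreading}. The case $k=1$ is a finite version of a notion of Fejes T\'oth, Kuperberg, and Kuperberg~\cite{FKK}, who call a packing $(h+1)$-\emph{saturated} if no $h$ of its members can be replaced by $h+1$. The basic upper bound on the size of a finite disk packing is the inequality of Groemer~\cite{Groemer} and Oler~\cite{Oler}.

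Lower bounds on running times were traditionally based on the Exponential Time Hypothesis. Recent preprints refute it (see Gaspers~\cite{Gaspers} and the references there), and we do not use it. Our point of comparison is \textsc{Subset Sum} with $m$ numbers written in binary. The classical bound of $2^{m/2}$ for this problem was recently improved~\cite{LiYe,OpenAI}, but to our knowledge no algorithm with exponent $o(m)$ is known. We also use the \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH,MIT}, which says that there is no $\delta>0$ for which satisfiability of CNF formulas of length $L$ can be decided in time $2^{\Oh(L^{1-\delta})}$.

\subparagraph{Our Results.}
An instance of \textsc{Partition} consists of positive integers $a_1,\dots,a_m$, and the question is whether they can be split into two parts of equal sum. We encode such an instance with a constant number of disks per integer.

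\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Given an instance of \textsc{Partition} with $m$ numbers, and integers $h\ge0$ and $k\ge1$ with $h+k=30m+6$, one can construct in polynomial time an equivalent instance $(\cP,R,h,k)$ of \DR{} in which all coordinates are rational, $|\cP|=\Oh(m)$, and $R$ has height less than $8$. In particular, \DR{} is NP-hard for $k=1$.
\end{restatable}

The construction has the following consequences, which concern rational inputs and bit complexity.

\begin{corollary}\label{cor:lower}
\leavevmode
\begin{enumerate}
\item[(i)] If \DR{} can be solved in time $2^{o(k)}|I|^{\Oh(1)}$ for $h=0$, or in time $2^{o(h)}|I|^{\Oh(1)}$ for $k=1$, then \textsc{Subset Sum} with $m$ numbers can be solved in time $2^{o(m)}|I|^{\Oh(1)}$. If either exponent can be lowered to $\Oh((h+k)^{1-\delta})$ for some $\delta>0$, then the Satisfiability Hypothesis fails.
\item[(ii)] Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \DR{} has no polynomial kernel in $h+k$, even for $k=1$.
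\item[(iii)] Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates $\opt_h$ within any multiplicative factor.
\end{enumerate}
\end{corollary}

Thus the square-root exponent that is common for planar problems is not to be expected here. Our algorithm matches the bound in~(i). Like that of~\cite{FGISZ}, it is stated for the real RAM. In the running time, $n$ is to be read as $\max\{n,2\}$.

\begin{restatable}{theorem}{thmalg}\label{thm:alg}
\DR{} can be solved deterministically in time $2^{\Oh(h+k)}\cdot n\log n$. On rational inputs, the algorithm uses $2^{\Oh(h+k)}\cdot|I|^{\Oh(1)}$ bit operations.
\end{restatable}

Fomin et al.\ also state an approximation scheme whose dependence on the parameters is $((h+1)/\varepsilon)^{\Oh(h/\varepsilon+1/\varepsilon^2)}$. We separate the two parameters. By Corollary~\ref{cor:lower}(i), the resulting dependence on $h$ is again conditionally optimal.

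\begin{theorem}\label{thm:approx}
For every $0<\varepsilon<1$, a solution of \MDR{} that adds at least $(1-\varepsilon)\opt_h$ disks can be found in time $\big(2^{\Oh(h)}+2^{\Oh(1/\varepsilon^2)}\big)\cdot(n+\opt_h+2)^{\Oh(1)}$.
\end{theorem}

\section{Preliminaries}

\subparagraph{Disks and triangulations.}
Disks form a packing exactly when their centers are at mutual distances at least $2$. We write $Z$ for the set of possible centers of disks in $R$, so $Z=[1,a-1]\times[1,b-1]$ if $R=[0,a]\times[0,b]$.

We use three standard facts about a Delaunay triangulation of a finite non-collinear point set $Q$.
\begin{itemize}
\item The number of triangles plus the number of boundary edges is $2|Q|-2$.
\item The two angles opposite an interior edge sum to at most $\pi$.
\item If $p,q\in Q$ and no other point of $Q$ lies on or inside the circle with diameter $pq$, then $pq$ is an edge.
\end{itemize}

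\subparagraph{Parameterized Complexity.}
See~\cite{Cygan} for the basic notions. We need two tools. The first is a special case of cross-composition.

\begin{proposition}[\cite{BJK}]\label{prop:cross}
Suppose that a polynomial-time algorithm turns any list of \textsc{Partition} instances, each with $m$ numbers, into one instance of a parameterized problem $\Pi$ that has parameter $m^{\Oh(1)}$ and is a yes-instance if and only if the list contains one. Then $\Pi$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proposition}

\begin{proposition}[\cite{NSS}]\label{prop:universal}
Given a set of size $\nu\ge2$ and an integer $\ell\ge1$, one can construct in time $2^{\Oh(\ell)}\nu\log\nu$ a family of $2^{\Oh(\ell)}\log\nu$ red--blue colorings of the set such that every coloring of at most $\ell$ elements extends to a member of the family.
\end{proposition}

\subparagraph{Systems of Polynomial Inequalities.}
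We use the decision and sampling algorithms of Basu, Pollack, and Roy only for a single equation.

\begin{proposition}[{\cite[Theorems 13.11 and 13.13]{BPR}}]\label{prop:bpr}
Given a real polynomial of degree at most $4$ in $\ell$ variables, one can decide whether it has a real zero, and compute an algebraic representation of a zero if it has one, with $2^{\Oh(\ell)}$ arithmetic operations and comparisons. For integer coefficients of $\tau$ bits, the bit complexity is $2^{\Oh(\ell)}\tau^{\Oh(1)}$.
\end{proposition}

By a standard substitution, inequalities $f_1\ge0,\dots,f_s\ge0$ of degree at most two in $\ell$ variables have a common solution if and only if $\sum_i(f_i-z_i^2)^2$ has a real zero, where $z_1,\dots,z_s$ are new variables. Such a system can therefore be solved in time $2^{\Oh(\ell+s)}$.

\section{Hardness of \DR}

This section contains the proofs of Corollary~\ref{cor:lower} and of the following theorem.

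\thmhard*

\subparagraph{Proof of Theorem~\ref{thm:hard}: Overview.}
The main case is $k=1$. Here gadgets with roomy channels are of little use, since a solution may dismantle a part of the construction and pack it more densely. We therefore use four rows of the hexagonal packing with one disk missing, in a rectangle whose height exceeds the necessary one by a tiny amount $w$. A stability version of Oler's inequality shows that every solution stays close to the lattice.

The gap in the bottom row is slightly too short for the missing disk. A row can be shortened by buckling: two neighbors whose heights differ by $d$ can move closer horizontally by about $d^2/4$. To open the gap, the bottom row has to buckle almost fully along a long window. This raises the two middle rows and uses up all $h$ relocations, so the top row stays in place. The middle rows now have to buckle in the small cavities left under the top row. There is one cavity for each $a_i$. It offers extra shortening proportional to $a_i$ to either middle row, and sharing it between the rows is wasteful. Each row needs half of the total on offer.

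\subparagraph{Proof of Theorem~\ref{thm:hard}: Stability of Oler's inequality.}
Let $Q$ be a finite non-collinear set of points at mutual distances at least $2$. Put
\[
\Delta(Q)=\operatorname{area}(\conv Q)+\tfrac{\sqrt3}{2}\operatorname{per}(\conv Q)-2\sqrt3\,(|Q|-1),
\]
where $\operatorname{per}$ denotes the perimeter. The inequality of Groemer and Oler says that $\Delta(Q)\ge0$. Folkman and Graham~\cite{FG} proved it by means of triangulations. We use a variant of their approach that keeps track of the error.

\begin{lemma}\label{lem:oler}
We have $\Delta=\Delta(Q)\ge0$. Moreover, there are absolute constants $\Delta_0,C>0$ such that if $\Delta\le\Delta_0$, then every triangle of a Delaunay triangulation of $Q$ either has all sides at most $2+C\sqrt\Delta$, or lies within distance $6|Q|\sqrt\Delta$ of the boundary of $\conv Q$.
\end{lemma}

\begin{proof}
Let $f(x)=\frac{\sqrt3}{2}(x-2)$. Counting triangles and boundary edges gives
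\[
\Delta=\sum_{T}\big(\operatorname{area}(T)-\sqrt3\big)+\sum_{e\text{ boundary}}f(|e|).
\]
Order the edges by increasing length, breaking ties arbitrarily. The \emph{base} of a triangle is its last side in this order. Two triangles with the same base are \emph{twins}. For a triangle $T$ with base of length $c$ and other sides of lengths $a,b$, define
\[
\phi(T)=\operatorname{area}(T)-\sqrt3-f(a)-f(b)+
\begin{cases}0&\text{if $T$ has a twin,}\\ f(c)&\text{otherwise.}\end{cases}
\]
In $\sum_T\phi(T)$, the coefficient of $f(|e|)\ge0$ is at most $0$ for an interior edge $e$ and at most $1$ for a boundary edge. Hence $\sum_T\phi(T)\le\Delta$.

Let $\gamma\ge\pi/3$ be the angle opposite the base of $T$. If $T$ has a twin, then $\gamma\le2\pi/3$ by the Delaunay property, and
\begin{equation}\label{eq:twin}
\phi(T)=\tfrac12ab\big(\sin\gamma-\tfrac{\sqrt3}{2}\big)+\tfrac{\sqrt3}{4}(a-2)(b-2)\ge0.
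\end{equation}
Otherwise let $s\ge3$ be the semiperimeter of $T$ and $\rho$ its inradius. Since $s-c=\rho\cot(\gamma/2)\le\sqrt3\rho$,
\begin{equation}\label{eq:single}
\phi(T)=\rho s-\sqrt3(s-c)\ge\rho(s-3)\ge0.
\end{equation}
Thus $0\le\phi(T)\le\Delta$ for every $T$.

Now let $\Delta$ be small. In a pair of twins, one triangle has $\gamma\le\pi/2$. For this triangle, \eqref{eq:twin} gives $\gamma=\pi/3+\Oh(\Delta)$ and $\min\{a,b\}=2+\Oh(\sqrt\Delta)$. All its angles are then within $\Oh(\Delta)$ of $\pi/3$, so $c=2+\Oh(\sqrt\Delta)$. Call a triangle \emph{regular} if its base is at most $2+C\sqrt\Delta$. Choose $C\ge2$ so that all twins are regular, and take $\Delta_0$ small enough that $2+C\sqrt{\Delta_0}\le3$.

A triangle that is not regular has no twin and has $s-3>\sqrt\Delta$. By \eqref{eq:single}, it has $\rho\le\sqrt\Delta$. Its base satisfies $c=a+b-2(s-c)\ge4-2\sqrt3\rho>3$ for small $\Delta_0$. Each of its points is within distance $2\rho s/c\le3\sqrt\Delta$ of the base. Either the base is a boundary edge, or the triangle across it is again not regular and has a later base. Crossing bases repeatedly, we reach the boundary after at most $2|Q|$ steps.
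\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:hard}: Constructing the packing.}
With Corollary~\ref{cor:lower}(ii) in mind, we encode a list of $t\ge1$ instances of \textsc{Partition}, each with $m\ge1$ numbers. Let $S$ be the largest of their $t$ sums, and put
\[
N=10m+2,\qquad M=30N,\qquad \lambda=\frac1{200S},\qquad w=\frac{1}{2^{KN}S^2},\qquad \mu=Nw^2 .
\]
Here $K$ is a sufficiently large absolute integer constant. The constants in the $\Oh$-notation below do not depend on $K$. We may therefore assume that quantities of the form $2^{\Oh(N)}\sqrt w$ and $N^{\Oh(1)}w/\lambda^2$ are smaller than any given positive constant.

Choose a rational $\sigma\in[\sqrt3+\mu,\sqrt3+2\mu]$. Up to a translation, $R$ is the rectangle whose set of possible centers is
\[
Z=[-M,\,(2t-1)M-1]\times[0,\,3\sigma+w].
\]
Its height is $3\sigma+w+2<8$.

A \emph{site} is a pair of integers $(r,x)$ with $r\in\{0,1,2,3\}$, $-M\le x<(2t-1)M$ and $x\equiv r\pmod2$. It belongs to \emph{row} $r$ and \emph{column} $x-r$, and its \emph{ideal position} is $(x,r\sqrt3)$. The sites $(r+1,x\pm1)$ are \emph{above} $(r,x)$. A \emph{link} $uv$ is a pair of sites $u=(r,x)$ and $v=(r,x+2)$.

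A disk at the site $v=(r,x)$ with \emph{lift} $y_v$ and \emph{shift} $s_v$ has center
\[
\big(x-w^2s_v/4,\ r\sigma+wy_v\big).
\]
The \emph{gain} of a link $uv$ is $(y_v-y_u)^2$.

\begin{lemma}\label{lem:valid}
Place disks at some of the sites, with lifts in $[0,1]$, shifts in $[0,4N]$, and shift $0$ when $x=-M$. Suppose that for all occupied sites $u$ and $v$,
\begin{equation}\label{eq:rules}
y_u\le y_v\ \text{ if $v$ is above $u$},\qquad
s_v-s_u\le(y_v-y_u)^2\ \text{ if $uv$ is a link}.
\end{equation}
Then the disks form a packing in $R$.
\end{lemma}

\begin{proof}
All centers lie in $Z$. If $v$ is above $u$, the squared distance of their centers is at least $(1-\mu)^2+\sigma^2\ge4$. For a link, it is at least $(2-d^2/4)^2+d^2\ge4$, where $d=w(y_v-y_u)$. Any other two centers are at distance at least $2\sqrt3-\Oh(w)$.
\end{proof}

For $0\le j<t$, the $j$th \emph{block} consists of the sites with $-M\le x-2jM<M$. Each block encodes one instance. When discussing a block, we translate coordinates so that $-M\le x<M$.

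Let $a_1,\dots,a_m$ be the instance of a block. Let $c_i>0$ be $\lambda\sqrt{a_i}$ rounded down to a multiple of $w$, and put $x_i=20i-8$ and $\Gamma=\sum_ic_i^2$. Then
\begin{equation}\label{eq:round}
\sum_ic_i\le\frac1{200}\qquad\text{and}\qquad\sum_i|c_i^2-\lambda^2a_i|\le w.
\end{equation}
Define
\[
G_0=N-8\sum_i\big(1-(1-c_i)^2\big),\qquad G_1=\tfrac12+3\Gamma-w,\qquad G_2=\tfrac12+5\Gamma-w.
\]
Note that $N-0.08\le G_0\le N$ and $0<G_1,G_2<1$. We place a disk at every site of the block except the \emph{vacancy} $(0,2)$, as follows.
\begin{itemize}
\item In row $0$, all lifts are $0$. The shift is $0$ for $x\le0$, it is $4N$ for $4\le x\le2N-2$, and it is $G_0$ for $x\ge2N$.
\item In rows $1$ and $2$, the sites $(1,3)$, $(1,5)$, $(1,9)$, $(1,11)$, $(2,4)$ and $(2,10)$ have lift $0$, and all others have lift $1/2$. Each of these rows thus has four links of gain $1/4$. From left to right, the shift in row $r$ starts at $0$, increases by $G_r/4$ across each of the four links, and is otherwise constant.
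\item In row $3$, all shifts are $0$. The sites $(3,x_i\pm5)$ have lift $1-c_i$, and all others have lift $1$.
\end{itemize}
Let $\cP_1$ consist of the disks of all blocks. The conditions \eqref{eq:rules} hold within each block, and shifts do not increase from the end of one block to the start of the next. So $\cP_1$ is a packing in $R$. It has $\Oh(tm)$ disks and is computable in polynomial time.

For $r\in\{0,1,2\}$, the \emph{anchors} of row $r$ in a block are $(r,-r)$ and $(r,2N+r)$. Their shifts are $0$ and $G_r$. The \emph{window} of the block consists of the sites of these three rows that lie strictly between the anchors. It has $(N-1)+N+(N+1)=3N$ sites, including the vacancy. A site $(0,x)$ with $0\le x\le2N$ is a \emph{valley} if $4$ divides $x$, and a \emph{peak} otherwise. Both anchors of row $0$ and all sites $(0,x_i)$ are valleys.

\begin{lemma}\label{lem:forward}
If the instance of a block is a yes-instance, then the $3N-1$ disks in its window can be replaced by $3N$ disks so that the result is a packing in $R$.
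\end{lemma}

\begin{proof}
Let $J$ be the index set of one part of a partition into equal sums. Give the valleys lift $0$ and the other window sites lift $1$. Then, for each $i$, lower some sites near $x_i$ to $b_i=1-c_i$ according to the following table. The symbol $*$ stands for $1$ if $i\in J$ and for $b_i$ otherwise. Row $3$ is unchanged.
\[
\begin{array}{c|ccccccccccc}
|x-x_i|&0&1&2&3&4&5&6&7&8&9&10\\\hline
\text{row }3& &1& &1& &b_i& &1& &1& \\
\text{row }2&*& &1& &b_i& &b_i& &1& &1\\
\text{row }1& &*& &b_i& &b_i& &b_i& &1& \\
\text{row }0&0& &b_i& &0& &b_i& &0& &1
\end{array}
\]
These lifts satisfy the first condition of \eqref{eq:rules}. Near $x_i$ this is visible in the table. At the ends of the window it holds because every site above a window site lies in the window or in row~$3$, and the sites of rows $0$ and $1$ outside the window have lift at most $1/2$.

The total gains between the anchors in rows $0$, $1$ and $2$ are, respectively,
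\[
G_0,\qquad \tfrac12+2\Gamma+2\sum_{i\in J}c_i^2,\qquad \tfrac12+4\Gamma+2\sum_{i\notin J}c_i^2 .
\]
The terms $1/2$ come from the links at the anchors. By \eqref{eq:round}, the last two totals are at least $G_1$ and $G_2$. Let the shift of a window site $v$ in row $r$ be the minimum of $G_r$ and the total gain from the left anchor to $v$. Then the second condition of \eqref{eq:rules} holds too, and Lemma~\ref{lem:valid} applies.
\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:hard}: The structure of solutions.}
In Lemmas~\ref{lem:lattice}--\ref{lem:backward}, $\cP^*$ is an arbitrary packing in $R$ with
\begin{equation}\label{eq:solution}
|\cP^*|=|\cP_1|+1\qquad\text{and}\qquad|\cP_1\setminus\cP^*|\le3N-1.
\end{equation}
A site is \emph{fixed} if it carries a disk of $\cP_1$ that belongs to $\cP^*$. A column is fixed if it consists of four fixed sites. Each block has at most $3N$ sites that are not fixed, counting its vacancy.

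\begin{lemma}\label{lem:lattice}
Some block contains a union $U$ of consecutive columns with the following properties. It includes all sites with $-2\le x\le2N+2$. Its first two and last two columns are fixed. Every site of $U$ has a center of $\cP^*$ within distance $2^{\Oh(N)}\sqrt w$ of its ideal position.
\end{lemma}

\begin{proof}
In every block, each of the ranges $[-M,-6]$ and $[2N+4,M-4]$ contains at least $12N$ columns and avoids the vacancy. By \eqref{eq:solution}, each range contains four consecutive fixed columns. Choose such a group in each range, and cut $Z$ along the line midway between the ideal positions of its two middle columns. This divides $Z$ into \emph{pieces} with $\Oh(N)$ columns each.

Every point of $Z$ between two such middle columns is within $2/\sqrt3+\Oh(w)<2$ of one of their eight centers. Hence no other center of $\cP^*$ lies there. Consider a piece between two cuts, with $L$ columns. The set $Q$ of centers of $\cP^*$ in this piece lies within $\Oh(w)$ of the parallelogram $F$ spanned by the ideal positions of the first and last columns. This parallelogram has area $6\sqrt3(L-1)$ and perimeter $4(L-1)+12$. By Lemma~\ref{lem:oler},
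\begin{equation}\label{eq:count}
0\le\Delta(Q)\le2\sqrt3\,(4L-|Q|)+\Oh(Nw),
\end{equation}
and so $|Q|\le4L$.

Each of the two end pieces consists of some number $L$ of full columns and two further sites. There the parallelogram has to be extended by a right triangle with legs $3$ and $3\sqrt3$. This adds $9\sqrt3/2$ to the area and $3\sqrt3-3$ to the perimeter. Lemma~\ref{lem:oler} now gives
\[
|Q|\le4L+\frac{6+3\sqrt3}{4}+\Oh(Nw)<4L+3 .
\]
Thus no piece has more centers than sites. Some piece has more centers in $\cP^*$ than in $\cP_1$. It must contain a vacancy, so it is the piece between the two cuts of one block, and $|Q|=4L$. Let $U$ be its set of sites. By \eqref{eq:count}, $\Delta(Q)=\Oh(Nw)$.

The set $Q$ has a point within $\Oh(w)$ of each corner of $F$. So a point of $F$ at distance at least $1/2$ from the boundary of $F$ lies in $\conv Q$, at distance at least $1/4$ from its boundary. By Lemma~\ref{lem:oler}, every Delaunay triangle containing such a point has sides of length $2+\Oh(\sqrt{Nw})$.

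Let $v$ be above $u$, with both sites in $U$ and neither in its first or last column. Suppose that $p,q\in Q$ are within $\delta$ of their ideal positions, where $\sqrt{Nw}\le\delta\le1/10$. As $|pq|<2\sqrt2$, no other point of $Q$ lies on or inside the circle with diameter $pq$. Hence $pq$ is a Delaunay edge. Its midpoint lies in $F$ at distance at least $\sqrt3/2-\delta>1/2$ from the boundary. Therefore $pq$ belongs to two triangles with sides $2+\Oh(\delta)$. It follows that each site forming an equilateral triangle with $u$ and $v$ has a point of $Q$ within $\Oh(\delta)$ of its ideal position.

Suppose that we have found such points for column $j$. The three pairs of consecutive sites of this column give points for $(0,j+2)$, $(1,j+3)$ and $(2,j+4)$. The pair $(2,j+4)$, $(3,j+3)$ then gives a point for $(3,j+5)$, completing column $j+2$. We start from the second column of $U$, with $\delta=\sqrt{Nw}$, and continue until we reach the two fixed columns on the right. The error grows by a constant factor per column, so it never exceeds $2^{\Oh(N)}\sqrt w<1/10$.
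\end{proof}

From now on we work in this block. For $v\in U$, let $y_v$ and $s_v$ be the lift and shift of the disk of $\cP^*$ found in Lemma~\ref{lem:lattice}. At fixed sites, these are the values from $\cP_1$. We write $\alpha\lesssim\beta$ for $\alpha\le\beta+N^{\Oh(1)}w$, and $\alpha\approx\beta$ if also $\beta\lesssim\alpha$. The next lemma is an approximate converse of Lemma~\ref{lem:valid}.

\begin{lemma}\label{lem:approx}
Let $u,v\in U$. Then $0\lesssim y_v\lesssim1$. If $v$ is above $u$, then $y_u\lesssim y_v$. If $uv$ is a link, then $s_v-s_u\lesssim(y_v-y_u)^2$.
\end{lemma}

\begin{proof}
Put $\xi_v=w^2s_v/4$ and $\eta_v=wy_v$. Let $X=\max_{v\in U}|\xi_v|$ and $Y=\max\{w,\max_{v\in U}|\eta_v|\}$. Both are at most $2^{\Oh(N)}\sqrt w$. For a link $uv$ with $d=\eta_v-\eta_u$, disjointness gives
\begin{equation}\label{eq:link}
\xi_v-\xi_u\le2-\sqrt{4-d^2}=d^2/4+\Oh(d^4).
\end{equation}
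At both ends of each row of $U$ we have $|\xi_v|\le\mu\le NY^2$. Summing \eqref{eq:link} from the left end to a site, and from the site to the right end, we obtain $X=\Oh(NY^2)$.

If $v$ is above $u$, then $\sigma+\eta_v-\eta_u\ge\sqrt{4-(1+2X)^2}$, and hence
\begin{equation}\label{eq:above}
\eta_u\le\eta_v+\Oh(NY^2).
\end{equation}
Since the centers lie in $Z$, we have $\eta_v\ge0$ in row $0$ and $\eta_v\le w$ in row $3$. Applying \eqref{eq:above} along columns gives
\begin{equation}\label{eq:range}
-\Oh(NY^2)\le\eta_v\le w+\Oh(NY^2)\qquad\text{for all }v\in U.
\end{equation}
As $NY$ is small, this implies $Y\le w+Y/2$, that is, $Y\le2w$. The lemma follows on dividing \eqref{eq:link} by $w^2/4$, and \eqref{eq:above} and \eqref{eq:range} by $w$.
\end{proof}

\begin{lemma}\label{lem:window}
All sites of the block outside the window are fixed.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the nearest fixed sites of row $0$ to the left and to the right of the vacancy, and let $E$ be the set of links between them. Then $|E|\le3N+1$ and $s_u=0$. Lemma~\ref{lem:approx} gives $s_v\lesssim3N+1$, so $s_v\ne4N$. Therefore $v$ has $x\ge2N$ and $s_v=G_0$. Write $|E|=N+p$, where $0\le p\le2N+1$.

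Call the link of $E$ from $(0,x)$ to $(0,x+2)$ \emph{free} if none of the sites $(1,x+1)$, $(2,x)$, $(2,x+2)$ is fixed. These sites are in $U$, because the first two columns of $U$ are fixed. A fixed site in row $1$ or $2$ has lift at most $1/2$. By Lemma~\ref{lem:approx}, both ends of a link that is not free thus have lift $\lesssim1/2$, and its gain is $\lesssim1/4$. If $N-q$ links are free, then
\[
N-0.08\le G_0\lesssim(N-q)+\frac{p+q}{4}.
\]
Since $p$ and $q$ are integers, it follows that $3q\le p$. In particular $q<N$, so some link is free.

Rows $0$, $1$ and $2$ therefore contain at least $N+p-1$, $N-q$ and $N-q+1$ sites that are not fixed, respectively. The total is at most $3N$, so $p\le2q$. Together with $3q\le p$ and $p\ge0$, this forces $p=q=0$. Thus $u$ and $v$ are the anchors and all links of $E$ are free. None of the $3N$ window sites is fixed, so all other sites of the block are.
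\end{proof}

\begin{lemma}\label{lem:backward}
The instance of \textsc{Partition} encoded by the block is a yes-instance.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}, the anchors and row $3$ are fixed. By Lemma~\ref{lem:approx}, the total gain between the anchors of row $r$ is $\gtrsim G_r$. Going down from the sites $(3,x_i\pm5)$, we also see that every site marked $b_i$ in the table has lift $\lesssim b_i$.

The $N$ links between the anchors of row $0$ have gain $\lesssim1$ each and $\gtrsim N-0.08$ in total. So each has gain greater than $0.9$, and hence has one end with lift below $1/2$ and one with lift above $1/2$. The left anchor has lift $0$, so the high ends are the peaks. For a peak $v$, let $\bar y_v$ be its lift in the proof of Lemma~\ref{lem:forward}, which does not depend on $J$. Then $y_v\lesssim\bar y_v$, while
\[
2\sum_{v\text{ peak}}\bar y_v^{\,2}=G_0\lesssim2\sum_{v\text{ peak}}y_v^2 .
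\]
Consequently $y_v\approx\bar y_v$ at every peak.

Going up from the peaks gives lower bounds on the lifts of the window sites in rows $1$ and $2$. Those with $|x-x_i|\le7$ for some $i$ have lift $\gtrsim b_i$, and all others have lift $\gtrsim1$. Up to the permitted error, the lifts therefore agree with those in the proof of Lemma~\ref{lem:forward}, except possibly at the five sites of rows $1$ and $2$ with $|x-x_i|\le2$, for each $i$.

Fix $i$, and choose $z_i\in[0,1]$ such that $(2,x_i)$ has lift $\approx b_i+c_iz_i$. Write the lifts of $(1,x_i\pm1)$ as $b_i+\alpha_\pm$ and those of $(2,x_i\pm2)$ as $b_i+\beta_\pm$. Then $0\lesssim\alpha_\pm\lesssim c_iz_i$ and $0\lesssim\beta_\pm\lesssim c_i$. A convex function on a box attains its maximum at a corner. Hence the gain of row $1$ between $x_i-3$ and $x_i+3$ is
\[
\approx\alpha_-^2+(\alpha_+-\alpha_-)^2+\alpha_+^2\lesssim2c_i^2z_i^2,
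\]
and the gain of row $2$ between $x_i-4$ and $x_i+4$ is
\[
\approx\sum_{\pm}\big(\beta_\pm^2+(\beta_\pm-c_iz_i)^2\big)\lesssim2c_i^2+2c_i^2(1-z_i)^2 .
\]
In each of the two rows, the remaining links between the anchors contribute $\approx\frac12+2\Gamma$. Comparing with $G_1$ and $G_2$, we obtain
\[
\sum_ic_i^2z_i^2\gtrsim\frac\Gamma2\qquad\text{and}\qquad\sum_ic_i^2(1-z_i)^2\gtrsim\frac\Gamma2 .
\]
Adding these inequalities shows that $\sum_ic_i^2z_i(1-z_i)\approx0$.

Let $J=\{i:z_i\ge1/2\}$. For $i\notin J$ we have $z_i^2\le z_i(1-z_i)$, so the first inequality yields $\sum_{i\in J}c_i^2\gtrsim\Gamma/2$. In the same way, the second yields $\sum_{i\notin J}c_i^2\gtrsim\Gamma/2$. By \eqref{eq:round},
\[
\Big|\sum_{i\in J}a_i-\sum_{i\notin J}a_i\Big|\le N^{\Oh(1)}w/\lambda^2<1 .
\]
The two sums are integers, so they are equal.
\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:hard}: The final step.}
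Take $t=1$, and note that $h+k=3N$. Obtain $\cP$ from $\cP_1$ by deleting any $k-1$ disks of the window, which leaves $h$ disks in it. If the \textsc{Partition} instance is a yes-instance, then so is $(\cP,R,h,k)$, by Lemma~\ref{lem:forward}. Conversely, a solution $\cP^*$ has $|\cP_1|+1$ disks and misses at most $h+k-1$ disks of $\cP_1$. It thus satisfies \eqref{eq:solution}, and Lemma~\ref{lem:backward} applies. As \textsc{Partition} is NP-hard~\cite{Karp}, the theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
The standard reductions turn a CNF formula of length $L$ into a \textsc{Subset Sum} instance with $\Oh(L)$ numbers~\cite{CLRS}, and turn \textsc{Subset Sum} into \textsc{Partition} by adding two numbers~\cite{Karp}. Part~(i) now follows from Theorem~\ref{thm:hard} with $h=0$ and with $k=1$.

By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, $(\cP_1,R,3N-1,1)$ is a yes-instance if and only if one of the $t$ encoded instances is. Proposition~\ref{prop:cross} gives~(ii).

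Finally, a multiplicative approximation distinguishes $\opt_h=0$ from $\opt_h\ge1$. This is NP-hard by Theorem~\ref{thm:hard}, which proves~(iii).
\end{proof}

\section{A single-exponential algorithm for \DR}

We turn to the upper bounds.

\thmalg*

\subparagraph{Proof of Theorem~\ref{thm:alg}: Overview.}
We keep the outline of~\cite{FGISZ}: a red--blue coloring isolates independent parts of a solution, each part is evaluated by real algebra, and the parts are combined as in \textsc{Knapsack}. The coloring step is a form of random separation~\cite{CCC}. The difference is that we color cells of a unit grid, and describe a solution by the set of cells containing the new centers. Once these cells are known, every new disk can interact with only a constant number of others. The resulting systems have linearly many inequalities, and so they can be solved in single-exponential time.

\subparagraph{Proof of Theorem~\ref{thm:alg}: Cells and costs.}
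Let $R=[0,a]\times[0,b]$. We may assume that $k\ge1$ and $Z\ne\emptyset$. Let $\Lambda$ be the set of integer points of $Z$.

\begin{lemma}\label{lem:large}
If $|\Lambda|\ge16(n+k)$, then $k$ disks can be added without any relocation.
\end{lemma}

\begin{proof}
At most $16$ integer points are at distance less than $2$ from a given center. As long as fewer than $n+k$ disks are present, some point of $\Lambda$ is therefore available as a new center.
\end{proof}

The \emph{cell} of $p\in\Lambda$ is $(p+[0,1]^2)\cap Z$. The cells cover $Z$, and each contains at most one center of any packing. Let $H$ be the graph on $\Lambda$ in which distinct points $p,q$ are adjacent if $\|p-q\|_\infty\le4$. Its maximum degree is at most $80$. The cells of distinct nonadjacent points are at distance at least $4$.

\begin{definition}[Placements and costs]
A \emph{placement} of $T\subseteq\Lambda$ is a packing of $|T|$ disks $D_p$, $p\in T$, such that the center of $D_p$ lies in the cell of $p$. We let $\cost(T)$ be the minimum, over all placements of $T$, of the number of disks of $\cP$ that meet a disk of the placement. If $T$ has no placement, then $\cost(T)=\infty$.
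\end{definition}

Clearly, $\cost(T')\le\cost(T)$ whenever $T'\subseteq T$.

\begin{lemma}\label{lem:equiv}
$(\cP,R,h,k)$ is a yes-instance if and only if some $T\subseteq\Lambda$ satisfies $|T|\le h+k$ and $\cost(T)\le|T|-k$.
\end{lemma}

\begin{proof}
Let $\cP^*$ be a solution, and let $g=|\cP\setminus\cP^*|\le h$. Choose a cell containing the center of each of the $g+k$ disks of $\cP^*\setminus\cP$. These cells are distinct, and they define a set $T$ of size $g+k$ and cost at most $g$.

Conversely, take an optimal placement of $T$. Remove the $\cost(T)\le h$ disks of $\cP$ that it meets, and insert $\cost(T)+k$ of its disks.
\end{proof}

\begin{lemma}\label{lem:additive}
If $T_1,T_2\subseteq\Lambda$ are disjoint and no edge of $H$ joins them, then $\cost(T_1\cup T_2)=\cost(T_1)+\cost(T_2)$.
\end{lemma}

\begin{proof}
Every center of a placement of $T_1$ is at distance at least $4$ from every center of a placement of $T_2$. So the two placements are compatible, and no disk of $\cP$ meets both.
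\end{proof}

For the next lemma, assume that each disk of $\cP$ is stored in an array at one point of $\Lambda$ whose cell contains its center.

\begin{lemma}\label{lem:cost}
The cost of a set $T\subseteq\Lambda$, and an optimal placement if there is one, can be computed in time $2^{\Oh(|T|)}$.
\end{lemma}

\begin{proof}
For $p\in T$, let $\cP(p)$ consist of the at most $81$ disks stored at $p$ and at its neighbors in $H$. No other disk of $\cP$ can meet $D_p$. For every $\mathcal X\subseteq\bigcup_{p\in T}\cP(p)$, we test whether some placement of $T$ avoids $\cP\setminus\mathcal X$. There are at most $2^{81|T|}$ tests, and $\cost(T)$ is the smallest size of a set $\mathcal X$ that passes.

The variables of a test are the $2|T|$ coordinates of the centers. There are three kinds of constraints:
\begin{itemize}
\item four linear inequalities for each $p\in T$, which keep the center of $D_p$ in its cell;
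\item one quadratic inequality for each edge $pq$ of $H[T]$, which makes $D_p$ and $D_q$ disjoint;
\item one quadratic inequality for each $p\in T$ and $D\in\cP(p)\setminus\mathcal X$, which makes $D_p$ and $D$ disjoint.
\end{itemize}
All other required pairs are disjoint automatically. The system has $\Oh(|T|)$ variables and $\Oh(|T|)$ non-strict inequalities. By the remark after Proposition~\ref{prop:bpr}, it can be solved in time $2^{\Oh(|T|)}$.
\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:alg}: Putting it all together.}
By binary search on the side lengths, we test in time $\Oh(\log(n+k+1))$ whether Lemma~\ref{lem:large} applies, and accept if it does. Otherwise $|\Lambda|<16(n+k)$, and we store the disks of $\cP$ at their cells, again by binary search.

Apply Proposition~\ref{prop:universal} to $\Lambda$ with $\ell=81(h+k)$. If $|\Lambda|\le\ell$, take all colorings instead. For each coloring, find the components of the blue subgraph of $H$, discard those with more than $h+k$ vertices, and compute the costs of the others by Lemma~\ref{lem:cost}. Then process these components one at a time, maintaining for each $j\le h+k$ the least total cost of a subfamily of total size $j$. Accept if this cost is at most $j-k$ for some $j$.

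If the algorithm accepts, then the instance is a yes-instance by Lemmas~\ref{lem:additive} and~\ref{lem:equiv}, and the computed placements give a solution. Conversely, let $T$ be as in Lemma~\ref{lem:equiv}. Together with its neighbors, it has at most $81(h+k)$ vertices. So some coloring in the family makes $T$ blue and all its outside neighbors red. Then $T$ is a union of blue components, and the algorithm accepts.

There are $2^{\Oh(h+k)}\log(n+2)$ colorings, and each takes time $2^{\Oh(h+k)}(n+k)$. This gives the claimed running time. The bound on bit operations follows from the last sentence of Proposition~\ref{prop:bpr}, after clearing denominators. \qed

\subparagraph{Proof of Theorem~\ref{thm:approx}.}
As in~\cite{FGISZ}, we use the shifting technique of Hochbaum and Maass~\cite{HM}. First run the algorithm of Theorem~\ref{thm:alg} for $k=1,\dots,h$. If some answer is negative, we have found an optimal solution. So assume that $\opt_h\ge h$. By Lemma~\ref{lem:equiv}, there is a set $T$ with
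\[
|T|\le2\opt_h,\qquad\cost(T)\le h,\qquad|T|-\cost(T)\ge\opt_h .
\]
By Lemma~\ref{lem:large}, $|\Lambda|<16(n+\opt_h+1)$.

Let $q=\lceil16/\varepsilon\rceil$. For $0\le j<q$, obtain $\Lambda_j$ from $\Lambda$ by deleting every point that has a coordinate congruent to one of $j,\dots,j+3$ modulo $q$. Each point is deleted for at most eight values of $j$. For some $j$, we therefore delete at most $8|T|/q\le\varepsilon\opt_h$ points of $T$. The set $T'=T\cap\Lambda_j$ then has $\cost(T')\le h$ and $|T'|-\cost(T')\ge(1-\varepsilon)\opt_h$.

Each $\Lambda_j$ splits into boxes of at most $q^2$ points, with no edge of $H$ between different boxes. By Lemma~\ref{lem:cost}, the costs of all subsets of a box can be computed in time $2^{\Oh(q^2)}$. By Lemma~\ref{lem:additive}, dynamic programming over the boxes finds a largest subset of $\Lambda_j$ of each cost $0,\dots,h$. Among the sets found for all $j$, take one that maximizes size minus cost. Insert its optimal placement, and remove the disks of $\cP$ that the placement meets. \qed

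\section{Conclusion and open questions}

Theorems~\ref{thm:hard} and~\ref{thm:alg} show that the optimal exponent for \DR{} is linear in $h+k$, unless \textsc{Subset Sum} has a subexponential algorithm. We do not know whether the same lower bound follows from $\mathrm{FPT}\ne\mathrm{W}[1]$.

Our reduction uses exponentially small displacements, so it does not prove strong NP-hardness. Is the case $k=1$ still NP-hard when all coordinates have $\Oh(\log n)$ bits? The reduction also says nothing about packing disks into an empty rectangle.

Finally, Theorem~\ref{thm:hard} shows that the least number of relocations needed to add one disk is NP-hard to compute exactly. How well this number can be approximated, a question raised in~\cite{FGISZ}, remains open.

\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

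\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch, \emph{Kernelization lower bounds by cross-composition}, SIAM J. Discrete Math., 28 (2014), pp.~277--305.

\bibitem{CCC} L.~Cai, S.~M. Chan, and S.~O. Chan, \emph{Random separation: a new method for solving fixed-cardinality optimization problems}, in IWPEC 2006, pp.~239--250.

\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein, \emph{Introduction to Algorithms}, 3rd ed., MIT Press, 2009.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{FKK} G.~Fejes T\'oth, G.~Kuperberg, and W.~Kuperberg, \emph{Highly saturated packings and reduced coverings}, Monatsh. Math., 125 (1998), pp.~127--145.

\bibitem{FG} J.~H. Folkman and R.~L. Graham, \emph{A packing inequality for compact convex subsets of the plane}, Canad. Math. Bull., 12 (1969), pp.~745--752.

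\bibitem{FGISZ} F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Saurabh, and M.~Zehavi, \emph{(Re)packing equal disks into rectangle}, arXiv:2211.09603, 2022.

\bibitem{Spreading} F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Saurabh, and M.~Zehavi, \emph{Kernelization for spreading points}, arXiv:2308.07099, 2023.

\bibitem{Gaspers} S.~Gaspers, \emph{A refutation of \#ETH via Ring CSPs, and its algorithmic consequences}, arXiv:2612.34699, 2026.

\bibitem{Groemer} H.~Groemer, \emph{\"Uber die Einlagerung von Kreisen in einen konvexen Bereich}, Math. Z., 73 (1960), pp.~285--294.

\bibitem{HM} D.~S. Hochbaum and W.~Maass, \emph{Approximation schemes for covering and packing problems in image processing and VLSI}, J. ACM, 32 (1985), pp.~130--136.

\bibitem{Karp} R.~M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, pp.~85--103.

\bibitem{LiYe} B.~Li and L.~Ye, \emph{Subset Sum via partial match}, arXiv:2610.10446, 2026.

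\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch, \emph{ETH is dead, long live SH}, arXiv:2611.02650, 2026.

\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan, \emph{Splitters and near-optimal derandomization}, in FOCS 1995, pp.~182--191.

\bibitem{Oler} N.~Oler, \emph{An inequality in the geometry of numbers}, Acta Math., 105 (1961), pp.~19--48.

\bibitem{OpenAI} OpenAI, \emph{Subset Sum in time $O(2^{0.49n})$}, preprint, github.com/openai/math, October 2026.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III, \emph{Power indices and easier hard problems}, Math. Systems Theory, 23 (1990), pp.~209--225.

\bibitem{Szabo} P.~G. Szab\'o, M.~C. Mark\'ot, T.~Csendes, E.~Specht, L.~G. Casado, and I.~Garc\'{\i}a, \emph{New Approaches to Circle Packing in a Square}, Springer, 2007.

\end{thebibliography}

\end{document}
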